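\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\obc}{\omega_{\mathrm{bc}}}
\DeclareMathOperator{\err}{err}

\title{Hypergraph Ramsey numbers with quasipolynomial\\ and intermediate growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Ramsey number $r(F,n)$ of a 3-graph $F$ is the least number of vertices that forces a copy of $F$ or an independent set of size $n$. He, Nie, Post and Verstra\"ete showed that the iterated bicones $H_t$, $t\ge2$, satisfy $n^{\Omega(\log n)}\le r(H_t,n)\le n^{O(\log^{2t-3}n)}$. We improve both bounds for every $t\ge 3$ and prove that $r(H_t,n)=n^{\Theta(\log^{2t-3}n/(\log\log n)^{2t-4})}$. Our methods also give a 3-graph $J$ with eight vertices and seven edges for which $\log\log r(J,n)=(\log n)^{1/2+o(1)}$. This growth rate lies strictly between quasipolynomial and exponential, which answers a question of the same authors.
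\end{abstract}

\section{Introduction}

For a $3$-uniform hypergraph (3-graph) $F$, the off-diagonal Ramsey number $r(F,n)$ is the least $N$ for which each 3-graph on $N$ vertices has a copy of $F$ or an independent set of size $n$. We fix $F$ and let $n$ grow. A growth rate is called \emph{polynomial}, \emph{quasipolynomial} or \emph{exponential} if it has the form $n^{\Theta(1)}$, $n^{\log^{\Theta(1)}n}$ or $2^{n^{\Theta(1)}}$, respectively. Logarithms are to base $2$.

By a theorem of Erd\H{o}s and Rado~\cite{ER}, $r(F,n)$ never grows faster than exponentially. Erd\H{o}s and Hajnal~\cite{EH} gave a polynomial bound when $F$ is \emph{iterated tripartite}, that is, contained in an iterated blowup of an edge. The converse was conjectured by Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete and Yu~\cite{when}. After partial results in~\cite{when,CHNP}, it was recently proved by Gishboliner, Hajebi and Li~\cite{GHL}.

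Much less is known about the range between polynomial and exponential growth. The first 3-graphs shown to lie in this range were the \emph{iterated bicones} $H_t$ of He, Nie, Post and Verstra\"ete~\cite{HNPV}, whose definition we recall in Section~\ref{sec:2}. The main theorem of~\cite{HNPV}, together with a lower bound from~\cite{when}, states that
\begin{equation}\label{eq:old}
n^{\Omega(\log n)}\le r(H_t,n)\le n^{O(\log^{2t-3}n)}\qquad\text{for all }t\ge2.
\end{equation}
These bounds agree only for $t=2$, and they leave open whether the order of $\log r(H_t,n)$ depends on $t$ at all. Conlon, He, Nie and Post~\cite{CHNP} have since found further quasipolynomial examples, among them the Fano plane, and have shown that the Ramsey number of $H_t$ against a complete bipartite 3-graph is polynomial. To our knowledge, \eqref{eq:old} has remained the best estimate for $r(H_t,n)$.

In this paper we determine $r(H_t,n)$ up to a constant factor in the exponent. Neither bound in \eqref{eq:old} is sharp when $t\ge3$.

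\begin{thm}\label{thm:main}
For every fixed $t\ge2$,
\[
r(H_t,n)=n^{\Theta\left(\log^{2t-3}n\,/\,(\log\log n)^{2t-4}\right)}.
\]
\end{thm}

In particular, infinitely many different quasipolynomial growth rates occur. Lower bounds of the form $2^{\log^Cn}$ with $C$ arbitrarily large were obtained earlier for certain linear 3-graphs by Conlon, Fox, Gunby, He, Mubayi, Suk and Verstra\"ete~\cite{linear}, without matching upper bounds.

For the upper bound we use the same potential function on pairs of vertex sets as~\cite{HNPV}, but we lower it on about $\sqrt{\log n}$ sets at once. The idea of gaining a factor of $\log\log n$ by replacing pairs with longer sequences of sets comes from the work of Buci\'c, Nguyen, Scott and Seymour~\cite{BNSS} on the Erd\H{o}s--Hajnal conjecture. The lower bound comes from a 3-graph on binary strings with $2t-3$ layers of edges. The first layer is a variant of the construction in~\cite{when}. Each further layer multiplies the length of the strings by $\log n/\log\log n$, and can be used for only one step in building an iterated bicone.

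He, Nie, Post and Verstra\"ete also asked whether $r(F,n)$ can fail to be polynomial, quasipolynomial or $n^{\Omega(n)}$~\cite[Problem 2]{HNPV}. The question is repeated in~\cite{CHNP} with exponential growth as the third alternative. Letting the number of layers grow with $n$ leads to a positive answer to both versions. Let $J$ be the 3-graph on $\{u,u',v,v',w,x,y,z\}$ with edge set
\[
\{\,wuv,\ wuv',\ wu'v',\ xzv,\ xzy,\ uzy,\ uu'y\,\}.
\]

\begin{thm}\label{thm:J}
There are constants $c,C>0$ such that for all large $n$,
\[
2^{2^{c\sqrt{\log n}}}\le r(J,n)\le 2^{2^{C\sqrt{\log n\log\log n}}}.
\]
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{sec:2}

We first recall the iterated bicones, and the parameter used in~\cite{HNPV} to track them.

\begin{defn}
For $t\ge0$, the \emph{iterated bicone} $H_t$ has vertex set $X_t\cup Y_t$, where $X_t=\{x_k,z_k:k\in[t]\}$ and $Y_t=\{y_k:k\in[t]\}$. Its edges are, for each $k\in[t]$,
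\[
x_ky_kz_k,\qquad z_ky_ku\quad(u\in X_{k-1}),\qquad z_kx_kv\quad(v\in Y_{k-1}).
\]
\end{defn}

\begin{defn}
For disjoint vertex sets $P,Q$ of a 3-graph $G$, let $\obc(P,Q)$ be the largest $k$ such that some embedding of $H_k$ in $G$ sends $X_k$ into $P$ and $Y_k$ into $Q$. The \emph{rank} of the pair is
\[
\rho(P,Q)=\obc(P,Q)+\obc(Q,P).
\]
\end{defn}

The rank is nonnegative and symmetric, and it does not increase when we pass to subsets. We write $e(W)$ for the number of edges inside $W$. For disjoint $P,Q$, we write $e(P,Q)$ for the number of edges with \emph{two} vertices in $P$ and \emph{one} in $Q$.

\subsection{The upper bound}

We start with a counting fact, and deduce from it an unbalanced form of~\cite[Lemma 2.3]{HNPV}. It will matter that $Q$ loses only a factor $\gamma$, however small $P$ is.

\begin{lem}\label{lem:count}
Let $P,Q$ be nonempty, let $\gamma>0$, and let $\cS\subseteq P\times P\times Q$ have size at least $2\gamma|P|^2|Q|$. Then some $(z,x,y)\in\cS$ satisfies
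\[
|\{u:(z,u,y)\in\cS\}|\ge\gamma|P|\qquad\text{and}\qquad|\{v:(z,x,v)\in\cS\}|\ge\gamma|Q|.
\]
\end{lem}

\begin{proof}
Each of the two inequalities fails for fewer than $\gamma|P|^2|Q|$ members of $\cS$.
\end{proof}

\begin{lem}\label{lem:bicone}
If $e(P,Q)\ge\gamma|P|^2|Q|>0$, then there are $A\subseteq P$ and $B\subseteq Q$ with $|A|\ge\gamma|P|-1$, $|B|\ge\gamma|Q|-1$ and $\rho(A,B)\le\rho(P,Q)-1$. If $G$ is $H_t$-free, then also $\rho(A,B)\le 2t-4$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:count} to the triples in $P\times P\times Q$ that form edges, and put
\[
A=\{u\in P\setminus\{x\}:zyu\in E(G)\},\qquad B=\{v\in Q\setminus\{y\}:zxv\in E(G)\}.
\]
An embedding of $H_k$ with $X_k$ in $A$ and $Y_k$ in $B$ extends to $H_{k+1}$ by $(x_{k+1},y_{k+1},z_{k+1})\mapsto(x,y,z)$. Hence $\obc(A,B)\le\obc(P,Q)-1$, which gives the first claim. An embedding with $X_k$ in $B$ and $Y_k$ in $A$ extends by $(x_{k+1},y_{k+1},z_{k+1})\mapsto(y,x,z)$. So if $G$ is $H_t$-free, then both $\obc(A,B)$ and $\obc(B,A)$ are at most $t-2$.
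\end{proof}

For the rest of this subsection, $G$ has no independent set of size $n$, and
\[
\eps=1/(32n^2).
\]
The standard deletion argument gives
\begin{equation}\label{eq:turan}
e(W)>|W|^3/(8n^2)\qquad\text{whenever }|W|\ge2n.
\end{equation}
Indeed, otherwise we keep each vertex of $W$ with probability $2n/|W|$ and remove a vertex from each surviving edge. This leaves an independent set of expected size at least $n$.

\begin{defn}
Given integers $a\ge2$ and $m\ge1$, put $m_0=2m/\eps$. A set $W$ is \emph{$k$-sparse} (with parameters $a,m$) if $|W|=a^km_0$ and $e(W)\le(a^{-2k}+2\eps)|W|^3$.
\end{defn}

Every set of size $m_0$ is $0$-sparse. By \eqref{eq:turan}, there is no $k$-sparse set once $a^k\ge4n$. The next lemma merges sparse sets into a sparser one. For sets $V_1,\dots,V_a$ we write $V_{>i}=V_{i+1}\cup\dots\cup V_a$.

\begin{lem}\label{lem:merge}
Let $k,T\ge1$ and let $V_1,\dots,V_a$ be disjoint sets of size at least $2T$. Suppose that for every $i\in[a]$:
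\begin{enumerate}
\item[(i)] every $T$-subset of $V_i$ contains a $(k-1)$-sparse set;
\item[(ii)] $e(P,V_i)\le\eps|P|^2|V_i|$ whenever $|P|\ge m_0$ and either $P\subseteq V_{>i}$ or $P\subseteq V_{i'}$ for some $i'<i$.
\end{enumerate}
Then $V_1\cup\dots\cup V_a$ contains a $k$-sparse set.
\end{lem}

\begin{proof}
Put $w=a^{k-1}m_0$. By (i), a maximal family of disjoint $(k-1)$-sparse subsets of $V_i$ covers at least half of $V_i$. Choose a member $W_i$ of this family uniformly at random, independently for each $i$, and let $W=W_1\cup\dots\cup W_a$. Each vertex of $V_i$ lies in $W_i$ with probability at most $2w/|V_i|$. Hence, for any fixed $P$ as in (ii),
\[
\mathbb E\,e(P,W_i)\le2\eps|P|^2w.
\]
By independence, we may condition on the other choices and apply this with $P=W_{>i}$, or with $P=W_{i'}$ for $i'<i$. Every edge in $W$ that is not inside a single $W_i$ is counted by one of the quantities $e(W_{>i},W_i)$ or $e(W_{i'},W_i)$ with $i'<i$. The expected number of such edges is therefore at most
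\[
2\eps w^3\left(\sum_{i=1}^{a-1}i^2+\binom a2\right)=\frac23\eps w^3(a^3-a)\le\eps|W|^3.
\]
Moreover,
\[
\sum_ie(W_i)\le a\,(a^{-2(k-1)}+2\eps)w^3\le(a^{-2k}+\eps)|W|^3.
\]
So some outcome $W$ is $k$-sparse.
\end{proof}

\begin{defn}
An \emph{$s$-blockade} of length $a$ and width $m$ is a sequence of disjoint sets $V_1,\dots,V_a$, each of size at least $m$, such that $\rho(V_i,V_{>i})\le s$ for all $1\le i<a$. For a positive integer $K$, we say that $\cP(s,a,K)$ holds if, for every integer $m\ge1$, every set of at least $Km$ vertices of $G$ contains an $s$-blockade of length $a$ and width $m$.
\end{defn}

Our key lemma lowers the rank by one. The length $b$ of the new blockade enters the exponent only additively.

\begin{lem}\label{lem:key}
Let $a,b\ge2$ and $h=\lceil\log(4n)/\log a\rceil$. Then $\cP(s,a,K)$ implies $\cP\big(s-1,b,(64n^2K)^{h+b}\big)$.
\end{lem}

\begin{proof}
Fix $m$, take sparse sets with parameters $a,m$, and put $R=2K/\eps=64n^2K$. We claim that for all $k\ge0$ and $j\ge1$, every set $U$ with $|U|\ge R^{k+j-1}m_0$ contains a $k$-sparse set or an $(s-1)$-blockade of length $j$ and width $m$. The lemma follows by taking $(k,j)=(h,b)$, since there is no $h$-sparse set and $m_0\le Rm$.

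We prove the claim by induction on $k+j$. It is trivial if $k=0$ or $j=1$. Let $k\ge1$ and $j\ge2$, and suppose that $U$ contains neither object. Put $T=R^{k+j-2}m_0$. By $\cP(s,a,K)$, the set $U$ contains an $s$-blockade $V_1,\dots,V_a$ of width $2T/\eps$. We check the hypotheses of Lemma~\ref{lem:merge}.

Condition (i) follows from the claim for $(k-1,j)$. Suppose that (ii) fails for some $P$ and $i$. Since $\rho(P,V_i)\le s$, Lemma~\ref{lem:bicone} gives $A\subseteq P$ and $B\subseteq V_i$ with
\[
|A|\ge2m-1\ge m,\qquad|B|\ge2T-1\ge T,\qquad\rho(A,B)\le s-1.
\]
By the claim for $(k,j-1)$, the set $B$ contains an $(s-1)$-blockade of length $j-1$ and width $m$. Placing $A$ in front of it gives one of length $j$, contrary to our assumption. So (ii) holds, and Lemma~\ref{lem:merge} finds a $k$-sparse set in $U$. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
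Let $n$ be large and suppose that $G$ is also $H_t$-free. We first show that $\cP(2t-4,2,48n^2)$ holds. Let $|U|\ge48n^2m$. In a uniformly random partition $U=P\cup Q$, each edge in $U$ is counted by $e(P,Q)$ with probability $3/8$. By \eqref{eq:turan}, some partition has $e(P,Q)\ge|U|^3/(24n^2)$. Lemma~\ref{lem:bicone} with $\gamma=e(P,Q)/(|P|^2|Q|)$ gives a pair of rank at most $2t-4$, both of whose sets have size at least $|U|/(24n^2)-1\ge m$.

Now put $b=\lceil\sqrt{\log n}\,\rceil$ and apply Lemma~\ref{lem:key} a total of $2t-3$ times, first with $a=2$ and afterwards with $a=b$. We obtain $\cP(2t-4-i,b,K_i)$ for $1\le i\le2t-3$, where
\[
\log K_1=O(\log^2n),\qquad\log K_{i+1}=O\left(\frac{\log n}{\log\log n}\right)\cdot\log(64n^2K_i).
\]
There is no $(-1)$-blockade of length $b\ge2$, so $|V(G)|<K_{2t-3}$. Therefore
\[
\log r(H_t,n)\le\log K_{2t-3}=O\left(\frac{\log^{2t-2}n}{(\log\log n)^{2t-4}}\right).\qedhere
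\]
\end{proof}

\subsection{The lower bound}

As in the stepping-up lemma of Erd\H{o}s and Hajnal and the constructions in~\cite{linear,when}, our vertices are binary strings. For a string $u$, let $u(i)$ be its $i$th bit and $u[i]$ its prefix of length $i$. For distinct strings $u,v$ of equal length, let $\delta(u,v)$ be the first position where they differ. We often use that
\begin{equation}\label{eq:prefix}
\delta(u,v)=\delta(u',v)=i\quad\Longrightarrow\quad u[i]=u'[i].
\end{equation}
Any three distinct strings of equal length can be named $x,z,y$ so that $\delta(x,y)=\delta(z,y)<\delta(x,z)$. The string $y$ is uniquely determined. We call it the \emph{tip} of the triple, and we call $\delta(x,y)$ the \emph{level}.

\begin{lem}\label{lem:chi}
Let $\ell\ge2$ and $\beta=4\ell^2+1$. We can assign a value $\chi(q,q')\in[\ell]$ to each ordered pair of distinct strings of equal length at most $\ell$ so that the following holds. For every $r\in[\ell]$, every set $Q\subseteq\{0,1\}^r$ of size $\beta$, every $f:Q\to[\ell]$ and every $\sigma\in\{0,1\}$, there are distinct $q,q'\in Q$ with
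\[
\chi(q,q')=f(q)\qquad\text{and}\qquad q'(\delta(q,q'))=\sigma.
\]
\end{lem}

\begin{proof}
Choose the values of $\chi$ independently and uniformly. Each unordered pair in $Q$ has exactly one ordering that satisfies the second equation. So a given $(r,Q,f,\sigma)$ fails with probability $(1-1/\ell)^{\binom\beta2}\le e^{-2\ell\beta}$. The number of such quadruples is at most $2\ell(2^\ell\ell)^\beta\le2\ell\cdot4^{\ell\beta}<e^{2\ell\beta}$.
\end{proof}

\begin{defn}\label{def:layers}
Let $m\ge1$, $D\ge2$ and $s\ge0$ be integers with $\ell=mD^s\ge2$, and fix $\chi$ as in Lemma~\ref{lem:chi}. For $j\in[s+1]$, put $m_j=mD^{j-1}$ and let $r_j(i)$ be the least multiple of $m_j$ that is at least $i$. For $j\in[s]$, the \emph{layer} $E_j$ consists of the triples $xzy$ in $\{0,1\}^\ell$, with tip $y$ and level $i$, such that
\[
y(i)\equiv j\pmod2\qquad\text{and}\qquad\delta(x,z)=\chi(x[r],y[r])>r,\quad\text{where }r=r_j(i).
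\]
\end{defn}

The condition is symmetric in $x$ and $z$, because $\delta(x,z)>r$ means that $x[r]=z[r]$.

Given $S\subseteq\{0,1\}^\ell$, let $S_p$ be the set of members of $S$ with prefix $p$. For $j\in[s+1]$, let $\alpha_j(S)$ be the maximum of
\[
\big|\{u[|p|+m_j]:u\in S_p\}\big|
\]
over all strings $p$ whose length $|p|<\ell$ is a multiple of $m_j$. Note that $\alpha_{s+1}(S)=|S|$.

\begin{lem}\label{lem:layers}
If $S$ contains no triple of $E_1\cup\dots\cup E_s$, then $|S|\le\beta^{sD}\alpha_1(S)$.
\end{lem}

\begin{proof}
We may assume that $S$ is nonempty, and it suffices to show that $\alpha_{j+1}(S)\le\beta^D\alpha_j(S)$ for $j\in[s]$. Let $p$ attain the maximum in $\alpha_{j+1}(S)$. Form $T\subseteq S_p$ by keeping one string for each prefix of length $|p|+m_{j+1}$ that occurs in $S_p$. Then $|T|=\alpha_{j+1}(S)$, and we may assume that $|T|\ge2$.

The prefixes of members of $T$ of lengths $|p|,|p|+m_j,\dots,|p|+Dm_j$ form a tree of depth $D$ with root $p$. Each node has at most $\alpha_j(S)$ children. Call a node $q$ \emph{heavy} if $|T_q|\ge2$. The root is heavy, the leaves are not, and the parent of a heavy node is heavy.

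Suppose that some node has a set $Q$ of $\beta$ heavy children, and let $r$ be their length. For $q\in Q$, choose distinct $x_q,z_q\in T_q$ and put $f(q)=\delta(x_q,z_q)>r$. Take $q,q'$ from Lemma~\ref{lem:chi} with $\sigma\equiv j\pmod 2$, and take any $y\in T_{q'}$. The triple $x_qz_qy$ has tip $y$ and level $i=\delta(q,q')$. Since $q$ and $q'$ have the same parent, we have $r-m_j<i\le r$, and so $r_j(i)=r$. Hence $x_qz_qy\in E_j$, a contradiction.

Thus each node has fewer than $\beta$ heavy children, and there are at most $\beta^D$ heavy nodes. Each member of $T$ is the only member of $T_q$ for some child $q$ of a heavy node. Therefore $|T|\le\beta^D\alpha_j(S)$.
\end{proof}

We also need to thin out a 3-graph so that edges with a common pair look alike. We use the random labeling of pairs from~\cite{when}; the analysis is the one in~\cite[Section 2.2]{CHNP}.

\begin{lem}\label{lem:thin}
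Let $G^*$ be a 3-graph on $2^\ell$ vertices with no independent set of size $\alpha\ge3$. Let $\lambda$ be a coloring of its edges and $\varphi$ a coloring of the ordered pairs of distinct vertices, both with colors in $[\kappa]$. Then $G^*$ has a spanning subgraph $G$ with no independent set of size $3\ell\alpha^3\kappa^{15}$ such that, whenever $uvw,uvw'\in E(G)$,
\begin{equation}\label{eq:thin}
\lambda(uvw)=\lambda(uvw'),\qquad\varphi(u,w)=\varphi(u,w'),\qquad\varphi(w,u)=\varphi(w',u).
\end{equation}
\end{lem}

\begin{proof}
Order the vertices, and give each pair an independent uniform label from $[\kappa]^5$. Keep an edge $e$ if, for each of its three pairs $u<v$, with $w$ the third vertex, the label of $uv$ is
\[
\big(\lambda(e),\varphi(u,w),\varphi(w,u),\varphi(v,w),\varphi(w,v)\big).
\]
Then \eqref{eq:thin} holds, and each edge is kept with probability $\kappa^{-15}$.

Let $k=3\ell\alpha^3\kappa^{15}$. By averaging over $\alpha$-subsets, each $k$-set spans at least $\binom k3/\binom\alpha3\ge k^3/\alpha^3$ edges of $G^*$. Among them we can greedily choose $k^2/(3\alpha^3)$ edges, no two of which share a pair. These are kept independently, so the $k$-set is independent in $G$ with probability at most $\exp(-k^2/(3\alpha^3\kappa^{15}))=e^{-\ell k}$. A union bound over at most $2^{\ell k}$ sets finishes the proof.
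\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $d$ be a large integer, and apply Definition~\ref{def:layers} with
\[
s=2t-4,\qquad m=d^2,\qquad D=\lfloor d/\log d\rfloor,\qquad\ell=d^2D^{2t-4}.
\]
We add one more layer, an algebraic version of the coloring in~\cite[Section 3]{when}. Split $[\ell]$ into consecutive intervals of length $d^2$. For each such interval $I$, fix distinct elements $\xi_i$, $i\in I$, of the field $\mathbb F_{2^d}$. Read the $d^2$ bits of $u|_I$ as the coefficients of a polynomial of degree less than $d$ over this field. For $i\in I$, let $h_i(u)$ be its value at $\xi_i$. Let $E_0$ consist of the triples $xzy$, with tip $y$ and level $i$, such that $h_i(x)\ne h_i(z)$.

Let $G^*$ be the 3-graph on $\{0,1\}^\ell$ with edge set $E_0\cup\dots\cup E_s$. Let $G$ be the subgraph given by Lemma~\ref{lem:thin} for the colorings
\[
\lambda(e)=\min\{j:e\in E_j\},\qquad\varphi(u,v)=\big(\delta(u,v),\,h_{\delta(u,v)}(u)\big),
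\]
which use $\kappa=2^{O(d)}$ colors.

\medskip
\noindent\textbf{Independent sets.} Let $S$ be independent in $G^*$. We claim that $\alpha_1(S)\le2^d$. Let $I$ be one of the intervals, and let $T\subseteq S$ consist of at least two strings that agree before $I$ and have distinct restrictions to $I$. Fix $x\in T$ and choose $z\in T\setminus\{x\}$ maximizing $\delta(x,z)$. If $y\in T\setminus\{x\}$ and $i=\delta(x,y)<\delta(x,z)$, then $i\in I$, and $h_i(x)=h_i(z)$ because $xzy\notin E_0$. Two distinct polynomials of degree less than $d$ agree in at most $d-1$ points. So $\delta(x,y)$ takes at most $d$ values as $y$ ranges over $T\setminus\{x\}$. In other words, each root-to-leaf path in the binary prefix tree of $T$ has at most $d$ branching nodes. Hence $|T|\le2^d$, as claimed.

Since $\log\beta=O(\log d)$, Lemma~\ref{lem:layers} gives $|S|\le2^d\beta^{sD}=2^{O(d)}$. By Lemma~\ref{lem:thin}, $G$ has no independent set of size $2^{Cd}$, for some integer $C=C(t)$.

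\medskip
\noindent\textbf{Copies of $H_t$.} Suppose that $H_t\subseteq G$, and put $i=\delta(x_t,y_t)$. Apply \eqref{eq:thin} to the edges through $z_ty_t$ and to the edges through $z_tx_t$. Together with \eqref{eq:prefix}, this gives
\[
u[i]=x_t[i]\ \text{ and }\ h_i(u)=h_i(x_t)\quad(u\in X_{t-1}),\qquad v[i]=y_t[i]\quad(v\in Y_{t-1}).
\]
Every edge $e$ of $H_{t-1}$ has two vertices in $X_{t-1}$ and one in $Y_{t-1}$. So $e$ has level $i$, its tip lies in $Y_{t-1}$, and $e\notin E_0$. It follows that $\lambda(e)\in[2t-4]$ and $\lambda(e)\equiv y_t(i)\pmod2$. This leaves only $t-2$ possible values of $\lambda(e)$, which is already a contradiction if $t=2$.

If $t\ge3$, then there are $k'<k\le t-1$ such that $x_ky_kz_k$ and $x_{k'}y_{k'}z_{k'}$ have the same color $j$ under $\lambda$. Write these edges as $xyz$ and $x'y'z'$, respectively, and put $r=r_j(i)$ and $c=\delta(x,z)$. The edge $xzy'$ shares a pair with $xzy$, so it also lies in $E_j$. Thus
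\[
c=\chi(x[r],y'[r])>r.
\]
Next, \eqref{eq:thin} applied to the edges $zyx$, $zyx'$ and $zyz'$ gives $\delta(x',z)=\delta(z',z)=c$. By \eqref{eq:prefix}, we get $x'[c]=z'[c]=x[c]$. In particular $\delta(x',z')>c$ and $x'[r]=x[r]$. But $x'z'y'\in E_j$, so
\[
\delta(x',z')=\chi(x'[r],y'[r])=\chi(x[r],y'[r])=c,
\]
a contradiction.

\medskip
We have shown that $r(H_t,2^{Cd})>2^\ell$. Taking $d=\lfloor(\log n)/C\rfloor$ gives
\[
\log r(H_t,n)\ge d^2\lfloor d/\log d\rfloor^{2t-4}=\Omega\left(\frac{\log^{2t-2}n}{(\log\log n)^{2t-4}}\right).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:J}}\label{sec:3}

The lower bound uses the same layers, but now there are about $\sqrt{\log n}$ of them.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:J}]
Apply Definition~\ref{def:layers} with $m=1$, $D=2$ and $s$ large, so that $\ell=2^s$. Let $G^*$ have edge set $E_1\cup\dots\cup E_s$. By Lemma~\ref{lem:layers}, its independent sets have size at most $2\beta^{2s}=2^{O(s^2)}$. For distinct vertices $u,v$, put
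\[
I(u,v)=\big\{\chi(u[r],v[r]):r=r_j(\delta(u,v)),\ j\in[s]\big\},\qquad\varphi(u,v)=\big(\delta(u,v),\,I(u,v),\,u|_{I(u,v)}\big).
\]
This coloring has at most $\ell(2\ell)^s=2^{O(s^2)}$ colors. Lemma~\ref{lem:thin}, with $\lambda$ constant, gives a spanning subgraph $G$ that satisfies \eqref{eq:thin} and has independence number $2^{O(s^2)}$. As $G$ has $2^{2^s}$ vertices, it remains to show that $G$ is $J$-free.

Suppose that $J\subseteq G$, and put $i=\delta(u,v)$, $I=I(u,v)$ and $c=\delta(u,u')$. The edges $wuv$, $wuv'$ and $wu'v'$ give $\varphi(u,v)=\varphi(u,v')=\varphi(u',v')$. Hence $u[i]=u'[i]$ and $u|_I=u'|_I$, so
\[
c>i\qquad\text{and}\qquad c\notin I.
\]
The edges $uu'y$, $uzy$ and $xzy$ give $c=\delta(u,z)=\delta(x,z)$. Hence $x[c]=u[c]$, and so $\delta(x,v)=i$. Thus the edge $xzv$ has tip $v$ and level $i$. It lies in some layer $E_j$, so for $r=r_j(i)$ we have $c>r$ and
\[
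c=\chi(x[r],v[r])=\chi(u[r],v[r])\in I,
\]
a contradiction.
\end{proof}

We turn to the upper bound. Let $n=2^h$ be large. Until the last paragraph of this section, $G$ is a 3-graph with no independent set of size $n$ that admits no \emph{homomorphism} from $J$; that is, no map $V(J)\to V(G)$ sends every edge onto an edge. We keep $\eps=1/(32n^2)$ and set
\[
M=2^{\lceil\sqrt{\log n\log\log n}\,\rceil},\qquad k=\left\lceil\frac{11\log n}{\log M}\right\rceil,\qquad\eta_j=n^{-11}\left(\frac{\eps}{96}\right)^{2k-j}\quad(0\le j\le2k),
\]
\[
\zeta=4/\eta_0,\qquad\tau=M\lceil\ln(48/\eps)\rceil,\qquad\Gamma=(1+\zeta\tau M^{2k})^{8\tau}.
\]
Note that $\log\Gamma=O(M\log^3n)$.

Fix a probability measure $\mu$ on $V(G)$. The \emph{$\mu$-density} of a pair of disjoint nonempty sets $U_0,U_1$ is the probability that $u_0u_1w\in E(G)$, where $u_0\in U_0$ and $u_1\in U_1$ are uniform, $w$ has law $\mu$, and the three are independent. Our aim is to find a large pair of small $\mu$-density. The next definition takes the place of the rank.

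\begin{defn}
Let $0\le j\le2k$. Disjoint nonempty sets $U_0,U_1$ form a \emph{$j$-pair} if there are integers $j_0,j_1\ge0$ with $j_0+j_1=j$, a set $Z\subseteq V(G)$ with $|Z|\le\zeta$, and a list $L(u)\subseteq V(G)$ for each $u\in U_0\cup U_1$, such that:
\begin{enumerate}
\item[(P1)] for every $u$ and every $w\in L(u)$, there is a vertex $\pi(u,w)\in Z$ that forms an edge with $u$ and $w$;
\item[(P2)] $\mu(L(u))\le M^{-j_\sigma}$ for $\sigma\in\{0,1\}$ and $u\in U_\sigma$;
\item[(P3)] the average over $U_0\times U_1$ of
\[
\err(u_0,u_1)=\mu\big(\{w:u_0u_1w\in E(G),\ w\notin L(u_0)\cap L(u_1)\}\big)
\]
is at most $\eta_j$.
\end{enumerate}
\end{defn}

In a $2k$-pair, one of $j_0,j_1$ is at least $k$. So its $\mu$-density is at most $M^{-k}+\eta_{2k}\le n^{-10}$. The following analogue of Lemma~\ref{lem:bicone} is where the structure of $J$ is used.

\begin{lem}\label{lem:step}
Let $(U_0,U_1)$ be a $j$-pair with $j<2k$. There are sets $V_\sigma\subseteq U_\sigma$ with $|V_\sigma|\ge|U_\sigma|/(16\Gamma)$, for $\sigma\in\{0,1\}$, that have the following property. If $P\subseteq V_\sigma$, $Q=V_{1-\sigma}$ and $e(P,Q)\ge\eps|P|^2|Q|>0$, then there is a $(j+1)$-pair $(A,B)$ with
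\[
A\subseteq P,\qquad B\subseteq Q,\qquad|A|\ge\eps|P|/2,\qquad|B|\ge\eps|Q|/2.
\]
\end{lem}

\begin{proof}
For $u\in U_\sigma$ and $y\in U_{1-\sigma}$, define
\[
L(u,y)=\{w\in L(u):\text{there are no }u',v'\in V(G)\text{ with }uu'y,\ wuv',\ wu'v'\in E(G)\}.
\]
Call the ordered pair $(u,y)$ \emph{weak} if $\mu(L(u,y))>M^{-j_\sigma-1}$.

\medskip
\noindent\textbf{Step 1: choosing $V_0$ and $V_1$.} Sample $w_1,w_2,\dots$ independently from $\mu$. The \emph{signature} of $u\in U_\sigma$ is
\[
\{(i,\pi(u,w_i)):i\le\tau M^{j_\sigma},\ w_i\in L(u)\}.
\]
By (P2), its expected size is at most $\tau$. Partition each $U_\sigma$ into \emph{classes} according to signature. Call $(u,y)\in U_\sigma\times U_{1-\sigma}$ \emph{bad} if it is weak and $L(u,y)$ contains no $w_i$ with $i\le\tau M^{j_\sigma}$. A given pair is bad with probability at most $e^{-\tau/M}\le\eps/48$. We observe that
\begin{equation}\label{eq:bad}
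\text{if $(u,y)$ is weak and $uu'y\in E(G)$ for some $u'$ in the class of $u$, then $(u,y)$ is bad.}
\end{equation}
Indeed, if $i\le\tau M^{j_\sigma}$ and $w_i\in L(u)$, then the vertices $u'$ and $v'=\pi(u,w_i)=\pi(u',w_i)$ show that $w_i\notin L(u,y)$.

Define a function on $U_0\times U_1$ by
\[
g(u_0,u_1)=\frac{\err(u_0,u_1)}{\eta_j}+\frac{48}{\eps}\Big(\mathbf 1[(u_0,u_1)\text{ is bad}]+\mathbf 1[(u_1,u_0)\text{ is bad}]\Big).
\]
Choose $(u_0,u_1)\in U_0\times U_1$ uniformly and independently of the sample, and let $C_\sigma$ be the class of $u_\sigma$. Then $\mathbb E\,g(u_0,u_1)\le3$. Given the sample and the two classes, $(u_0,u_1)$ is uniform on $C_0\times C_1$. So the average of $g$ over $C_0\times C_1$ exceeds $12$ with probability at most $1/4$.

For each $\sigma$, the signature of $u_\sigma$ has more than $8\tau$ elements with probability at most $1/8$. There are at most $\Gamma$ signatures with at most $8\tau$ elements, so $|C_\sigma|<|U_\sigma|/(8\Gamma)$ with probability at most $1/8+1/8$. We can therefore fix an outcome in which $|C_\sigma|\ge|U_\sigma|/(8\Gamma)$ for both $\sigma$, and $g$ has average at most $12$ on $C_0\times C_1$.

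Let $V_\sigma$ consist of the vertices of $C_\sigma$ for which the average of $g$ over $C_{1-\sigma}$ is at most $24$. Then $|V_\sigma|\ge|C_\sigma|/2$ for both $\sigma$, so for each $u\in V_\sigma$ the average of $g$ over $V_{1-\sigma}$ is at most $48$. Consequently, for every $u\in V_\sigma$:
\begin{enumerate}
\item[(a)] the average of $\err(u,v)$ over $v\in V_{1-\sigma}$ is at most $48\eta_j$;
\item[(b)] $(u,y)$ is bad for at most $\eps|V_{1-\sigma}|$ vertices $y\in V_{1-\sigma}$.
\end{enumerate}

\noindent\textbf{Step 2: shrinking the lists.} Let $P$ and $Q$ be as in the statement. At least $2\eps|P|^2|Q|$ triples $(z,x,y)\in P\times P\times Q$ form edges. By \eqref{eq:bad} and (b), the pair $(x,y)$ is weak in at most $\eps|P|^2|Q|$ of them. Let $\cS$ be the set of the remaining triples. Lemma~\ref{lem:count} gives $(z,x,y)\in\cS$ such that
\[
A=\{u:(z,u,y)\in\cS\}\qquad\text{and}\qquad B=\{v:(z,x,v)\in\cS\}
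\]
have the required sizes. Give each $u\in A$ the new list $L(u,y)$, keep the lists on $B$ and the set $Z$, and increase $j_\sigma$ by one. Then (P1) still holds, and (P2) holds because $(u,y)$ is not weak for $u\in A$.

We claim that $\err$ is unchanged on $A\times B$. Otherwise there are $u\in A$, $v\in B$ and $w\in L(u)\setminus L(u,y)$ with $wuv\in E(G)$. By the definition of $L(u,y)$, there are $u',v'$ such that $uu'y$, $wuv'$ and $wu'v'$ are edges. Since $xzv$, $xzy$ and $uzy$ are edges as well, we obtain a homomorphism from $J$ to $G$, a contradiction. By (a), the average of $\err$ over $A\times B$ is now at most $48\eta_j|Q|/|B|\le96\eta_j/\eps=\eta_{j+1}$. This is (P3).
\end{proof}

\begin{lem}\label{lem:pair}
There is an integer $K=K(n)$ with $\log\log K=O(\sqrt{\log n\log\log n})$ such that, for every $\mu$ and every integer $m\ge1$, every set of at least $Km$ vertices of $G$ contains two disjoint $m$-sets of $\mu$-density at most $n^{-10}$.
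\end{lem}

\begin{proof}
Put $K_0=2$ and $K_{j+1}=64n^2(32\Gamma K_j)^{h+2}$. We show by induction on $j\le2k$ that, for every $m$, every set $U$ of at least $K_jm$ vertices contains a $j$-pair whose sets have size at least $m$.

For $j=0$, take any two disjoint $m$-sets $U_0,U_1\subseteq U$. Form $Z$ by sampling $\zeta/2$ vertices independently and uniformly from each of them. Let $L(u)$ be the set of $w$ such that $uwv'\in E(G)$ for some $v'\in Z$. Then (P1) and (P2) hold. Fix $u\in U_\sigma$ and $w$, and let $p$ be the proportion of $v\in U_{1-\sigma}$ with $uvw\in E(G)$. For a uniform $v\in U_{1-\sigma}$, the probability that $uvw\in E(G)$ and $w\notin L(u)$ is at most $p(1-p)^{\zeta/2}\le2/\zeta$. So the expected average of $\err$ is at most $4/\zeta=\eta_0$, and some choice of $Z$ satisfies (P3).

Now assume the statement for some $j<2k$. Suppose that $|U|\ge K_{j+1}m$ and that $U$ contains no $(j+1)$-pair whose sets have size at least $m$. Take sparse sets with parameters $a=2$ and $m$, and put $R=32\Gamma K_j$. We show by induction on $i$ that every subset $U'\subseteq U$ of size at least $R^im_0$ contains an $i$-sparse set. This is trivial for $i=0$. For $i\ge1$, put $T=R^{i-1}m_0$. The set $U'$ contains a $j$-pair whose sets have size at least $32\Gamma T$, and Lemma~\ref{lem:step} gives subsets $V_0,V_1$ of size at least $2T$. These two sets satisfy condition (i) of Lemma~\ref{lem:merge} by the induction on $i$. They satisfy (ii) because otherwise Lemma~\ref{lem:step} would give a $(j+1)$-pair whose sets have size at least $\eps m_0/2=m$. So $U'$ contains an $i$-sparse set. Since $|U|\ge R^{h+2}m_0$, we obtain an $(h+2)$-sparse set. This is impossible, as $2^{h+2}=4n$.

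Finally, take $K=K_{2k}$. A $2k$-pair has $\mu$-density at most $n^{-10}$, and by averaging so does some pair of $m$-subsets of its two sets. The recursion gives $\log K\le(\log n)^{O(k)}\log\Gamma$, whence
\[
\log\log K=O(k\log\log n+\log M)=O\big(\sqrt{\log n\log\log n}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:J}]
By monotonicity, we may assume that $n=2^h$. Put $N_i=(2K)^{h-i}$ for $0\le i\le h$. We first show that $|V(G)|<N_0$.

Suppose not, and let $U_\emptyset$ be a set of $N_0$ vertices. We construct random sets $U_p$ of size $N_{|p|}$ for all binary words $p$ of length at most $h$. The \emph{sibling} of a nonempty word is obtained by changing its last bit. Suppose that the sets for words of length at most $i<h$ have been chosen, and let $|p|=i$. Let $\mu_p$ be the average of the uniform measures on the $i$ sets $U_{p'}$, where $p'$ is the sibling of a nonempty prefix of $p$ (including $p$ itself). For $i=0$, let $\mu_p$ be arbitrary. By Lemma~\ref{lem:pair}, we can greedily cover at least half of $U_p$ by vertex-disjoint pairs of $N_{i+1}$-subsets, each pair of $\mu_p$-density at most $n^{-10}$. Fix such a family, depending only on $U_p$ and $\mu_p$. Let $(U_{p0},U_{p1})$ be a uniformly random member, chosen with fresh randomness. Each vertex of $U_p$ then lies in $U_{p\sigma}$ with probability at most $4N_{i+1}/N_i$.

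The words of length $h$ give $n$ distinct vertices. Consider three such words. Let $p$ be the longest common prefix of the two that are not the tip. The tip extends a word $p'$ that is the sibling of a nonempty prefix of $p$. Condition on the choices made at all prefixes of $p$, including $p$ itself. This determines $U_{p0}$, $U_{p1}$ and $U_{p'}$, and the processes below $p0$, $p1$ and $p'$ are then independent. The laws of the three vertices are at most $4^h=n^2$ times the uniform measures on these three sets. Also, the uniform measure on $U_{p'}$ is at most $h\mu_p$. So the three vertices form an edge with probability at most $n^6\cdot h\cdot n^{-10}<n^{-3}$. Hence the $n$ vertices form an independent set with positive probability, a contradiction.

It remains to pass from homomorphisms to copies, which is a standard supersaturation argument (compare~\cite[Proposition 6.2]{FH} and~\cite[Section 2.4]{CHNP}). Let $G'$ be any 3-graph on $N=N_0^{C'}$ vertices with no independent set of size $n$, where $C'$ is a large absolute constant. We have shown that every $N_0$-subset of $V(G')$ contains a homomorphic image of $J$. There are boundedly many such images, so by double counting one of them, say $J'$ with $f\le8$ vertices, has $\Omega((N/N_0)^f)$ embeddings in $G'$. View these embeddings as the edges of an $f$-partite $f$-graph whose parts are copies of $V(G')$. By a theorem of Erd\H{o}s~\cite{Erdos}, there is $c_f>0$ such that, for large $N$, any $N^{f-c_f}$ such edges contain a complete $f$-partite $f$-graph with parts of size $8$. So if $C'$ is large enough, then $G'$ contains the blowup of $J'$ with parts of size $8$, and this contains $J$. Therefore $r(J,n)\le(2K)^{C'h}$, and the bound on $K$ completes the proof.
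\end{proof}

\section{Concluding Remarks}

Both theorems extend to larger families. By~\cite[Proposition 6.2]{FH}, if $F$ is contained in an iterated blowup of $H$, then $r(F,n)\le r(H,n)^{O(1)}$. This gives the following sharpening of~\cite[Theorem 3.1]{HNPV}, and the analogous statement for $J$.

\begin{thm}
Let $t\ge2$ and let $F$ be contained in an iterated blowup of $H_t$. Then
\[
r(F,n)\le n^{O\left(\log^{2t-3}n\,/\,(\log\log n)^{2t-4}\right)},
\]
and the order of the exponent is best possible whenever $F$ contains $H_t$.
\end{thm}

By Theorem~\ref{thm:main}, for every even integer $\gamma\ge2$ there is a 3-graph $F$ with $\log r(F,n)=(\log n)^{\gamma+o(1)}$. The parity comes from the two directions in which an edge can cross a pair of sets, and we do not know whether it is essential.

\begin{prob}
For which real $\gamma>1$ is there a 3-graph $F$ with $\log r(F,n)=(\log n)^{\gamma+o(1)}$?
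\end{prob}

The 3-graph $J$ has two tight components, formed by its first three and its last four edges. So the classification of 3-graphs with two tight components proposed in~\cite[Problem 1]{HNPV} needs a fourth case, besides polynomial growth, $n^{\Theta(\log n)}$ and exponential growth. Our bounds on $\log\log r(J,n)$ differ by a factor of order $\sqrt{\log\log n}$, and we have not been able to close this gap.

\begin{prob}
Is $\log\log r(J,n)=\Theta(\sqrt{\log n})$?
\end{prob}

\end{document}
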